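\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\opt}{\text{\sc opt}}

\title{Stochastic Load Balancing for Arbitrary Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic minimum-norm load balancing}, jobs with independent random sizes are assigned to $m$ machines before the sizes are known. The objective is the expected value of a given monotone symmetric norm of the machine loads. For arbitrary norms and distributions, a constant approximation was not known even on identical machines. The best bounds were $O(\log\log m/\log\log\log m)$ for identical machines and $O(\log m/\log\log m)$ for related machines.

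We give a deterministic $O(1)$-approximation for both settings, and more generally for any machines that can be ordered from best to worst. We also determine how well a single \emph{universal} assignment on identical machines can approximate all norms at once. The answer is $\Theta(\log\log\log m/\log\log\log\log m)$. So a constant factor is achievable for each norm, but only by an algorithm that is told the norm. Both algorithms involve non-uniform \emph{discounts} resembling those that Ganesh, Maggs, and Panigrahi used for universal clustering.
\end{abstract}

\section{Introduction}

In \emph{stochastic} load balancing (e.g., \cite{KRT,GI,GKNS,Mol}), an algorithm knows the size distribution of each job and must commit to an assignment of jobs to machines. The sizes are drawn afterwards. For example, a cloud provider places services on servers of several hardware generations using only past traffic data. The provider may care about the busiest server, the busiest one percent of servers, and the total work, with a separate target for each. The largest ratio of one of these quantities to its target is a monotone symmetric norm of the load vector. So is every $\ell_p$-norm.

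Ibrahimpur and Swamy~\cite{IS20} introduced the problem of minimizing the expectation of an arbitrary norm of this kind. They obtained constant approximations for special norms and for special distributions, and an $O(\log m/\log\log m)$-approximation in general. They anticipated that a constant factor would eventually be reached. This has remained open even for identical machines, where they later obtained a doubly logarithmic bound~\cite{IS22}.

On identical machines, one might hope to ignore the norm altogether. This works for deterministic jobs, where greedy list scheduling is a $2$-approximation for every monotone symmetric norm. The algorithm of~\cite{IS22} also ignores the norm. We show that no such algorithm can achieve a constant factor for stochastic jobs. We then show that an algorithm that uses the norm can, even when the machines have different speeds.

\subsection{Problem Definitions and Results}

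There are $n$ jobs and $m$ machines. Job $j$ has a random size $X_{ij}\ge 0$ on machine $i$, and the variables of different jobs are independent. The distributions have finite support and are listed in the input. An assignment induces a random load vector $Y$, where $Y_i$ is the sum of $X_{ij}$ over the jobs $j$ placed on $i$. The coordinates of $Y$ are independent.

A norm $f$ on $\mathbb{R}^m$ is \emph{monotone} if $f(x)\le f(y)$ whenever $0\le x\le y$. It is \emph{symmetric} if it is invariant under permutations of coordinates. A basic example is $\Top_\ell(y)$, the sum of the $\ell$ largest coordinates of $y\ge0$. Given a value oracle for a monotone symmetric norm $f$, we want to minimize $\E f(Y)$. We denote the minimum by $\opt_f$. We consider three machine models, each more general than the previous one:
\begin{itemize}
\item {\bf Identical machines}: $X_{ij}=X_j$.
\item {\bf Related machines}: $X_{ij}=X_j/s_i$ for speeds $s_1\ge\dots\ge s_m>0$.
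\item {\bf Ordered machines}: $X_{1j}\le X_{2j}\le\dots\le X_{mj}$ for every job $j$.
\end{itemize}
Stochastic dominance suffices in the last model, since the sizes of one job can be coupled arbitrarily. Machines with no such restriction are called \emph{unrelated}. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $O(1)$-approximation for stochastic minimum-norm load balancing on ordered machines, for arbitrary distributions and every monotone symmetric norm. In particular, this holds for identical and for related machines.
\end{theorem}

\noindent{\bf Remark:} We have not optimized the constant, which is below $6\cdot10^5$. If unrelated machines can be partitioned into $w$ ordered families, the same algorithm gives an $O(w)$-approximation (Corollary~\ref{cor:chains}). This covers any fixed number of machine types. We do not obtain a constant factor for general unrelated machines.

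\paragraph{Universal Assignments.}
Call an assignment \emph{$\alpha$-universal} if $\E f(Y)\le\alpha\cdot\opt_f$ for every monotone symmetric norm $f$. Let
\[
\alpha(m)=\frac{\log\log\log m}{\log\log\log\log m}
\]
for large $m$, and $\alpha(m)=1$ for $m$ below a suitable constant. All logarithms are to base $2$.

\begin{theorem}\label{thm:univ}
On identical machines, an $O(\alpha(m))$-universal assignment can be found in expected polynomial time.
\end{theorem}

\paragraph{Lower Bound.}
The triple logarithm is the right answer, regardless of running time.

\begin{theorem}\label{thm:lower}
For infinitely many $m$, there is an instance with $m$ identical machines in which every assignment is a factor $\Omega(\alpha(m))$ from optimal for some $\Top_\ell$ norm.
\end{theorem}

Theorem~\ref{thm:univ} has no analogue on related machines. Take one machine of speed $\sqrt m$, another $m-1$ of speed $1$, and $m$ unit jobs. If at least half of the jobs go to slow machines, we lose $\sqrt m/2$ for $\Top_m$. Otherwise we lose $\sqrt m/2$ for $\Top_1$.

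\subsection{Techniques}

We first explain why the existing approach stops short of a constant. By a theorem of~\cite{IS20}, it suffices to control $\E\,\Top_\ell(Y)$ for all powers of two $\ell$. On identical machines, \cite{IS22} turns each $\ell$ into one dimension of a vector scheduling instance and compares against the average load in each dimension. This benchmark treats each $\ell$ separately, so Theorem~\ref{thm:lower} rules out a constant factor against it. A stronger benchmark would account for how the dimensions interact. But vector scheduling is NP-hard to approximate within any constant when the dimension is unbounded~\cite{CK}.

Our approach has a parallel in the rounding step of Ganesh, Maggs, and Panigrahi~\cite{GMP} for universal clustering. They need a guarantee for every subset of clients. They give each client its own \emph{discount} and observe that the worst subset is measured by a single sum, namely the total cost in excess of the discounts. It then suffices to minimize this sum in a bicriteria sense, in which the discounts may be enlarged by a constant factor. We need a similar guarantee for every subset of machines. The use of a single common threshold for $\Top_\ell$ is already standard~\cite{CS,IS20}. What we share with~\cite{GMP} is the combination of individual discounts with the freedom to enlarge them. This is used in three steps.

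First, enlarging a discount by a constant factor raises the probability of exceeding it to a constant power. It is therefore enough to control probabilities of the form $2^{-L}$ where $L$ is itself a power of two. We give a machine of rank about $2^g$ only $O(\log g)$ discounts, chosen according to its rank. This yields a vector packing problem of dimension $O(\log g)$ for a group of $2^g$ machines.

Second, the optimal solution need not respect these discounts, since it can overload some machines. We show that its machines can be split into a constant factor more \emph{bundles}, each of which respects all the discounts simultaneously. This is the benchmark that we compete against.

Third, the number of machines in a group is doubly exponential in the dimension. So a configuration LP for the group can be written down explicitly, and rounding it up adds fewer bundles than a constant times the number of machines. The hardness of vector scheduling does not arise in this regime.

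\subsection{Related Work}

Kleinberg, Rabani, and Tardos~\cite{KRT} gave a constant approximation for the expected makespan on identical machines, using the effective sizes of Hui~\cite{Hui}. Gupta {\em et al.}~\cite{GKNS} extended this to unrelated machines. Molinaro~\cite{Mol} handled all $\ell_p$-norms, using effective sizes at several scales. Chakrabarty and Swamy~\cite{CS} introduced minimum-norm optimization for deterministic inputs.

The closest work is that of Ibrahimpur and Swamy. On unrelated machines, they gave constant approximations for $\Top_\ell$ norms and for Bernoulli jobs~\cite{IS20}, and for Poisson jobs~\cite{IS21}. Their general $O(\log m/\log\log m)$ bound~\cite{IS20} is the best published one that we know for related machines. For identical machines, \cite{IS22} gives an $O(\log\log m)$-universal assignment. Combining the reduction in that paper with the rounding of Harris and Srinivasan~\cite{HS} gives $O(\log\log m/\log\log\log m)$. We reuse their majorization theorem, their enumeration of thresholds, and their separation of a job into a truncated part and an excess.

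Clustering with a common discount is due to Guha and Munagala~\cite{GM}. Our grouping of machines is similar to the machine smoothing of Im {\em et al.}~\cite{IKPS}. The division of vectors into small and large ones, and the rounding of a basic configuration LP solution, are standard in packing~\cite{KK,CK,BOVZ}.

\medskip\noindent{\bf Roadmap.}
Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to load balancing with discounts, which we solve in Section~\ref{sec:disc}. Theorems~\ref{thm:univ} and~\ref{thm:lower} are proved in Sections~\ref{sec:univ} and~\ref{sec:lower}. Two probabilistic lemmas are proved in Appendix~\ref{sec:app}.

\section{Minimum-Norm Load Balancing on Ordered Machines}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main} from two components. The first reduces general norms to $\Top_\ell$ norms. The second is an algorithm for a discounted problem. Throughout, $G=\lfloor\log m\rfloor$ and $\Gamma=\sum_j\min_i\E X_{ij}$. We assume $\Gamma>0$, since otherwise there is an assignment of cost $0$.

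\paragraph{Majorization.}
If $x,y\ge0$ satisfy $\Top_\ell(x)\le\Top_\ell(y)$ for all $\ell$, then $f(x)\le f(y)$ for every monotone symmetric norm~\cite{HLP}. We also use the following stochastic version.

\begin{theorem}[Ibrahimpur and Swamy~{\cite[Theorem 5.2]{IS20}}]\label{thm:maj}
Let $Y$ and $W$ be random vectors in $\mathbb{R}^m_{\ge0}$, each with independent coordinates. If $\E\,\Top_\ell(Y)\le\lambda\,\E\,\Top_\ell(W)$ for $\ell=1,2,4,\dots,2^G$, then $\E f(Y)\le56\lambda\,\E f(W)$ for every monotone symmetric norm $f$.
\end{theorem}

\paragraph{Load Balancing with Discounts.}
Write $x^+=\max\{x,0\}$. The \emph{discounted load} of $Y$ at discount $t$ is
\[
H_Y(t)=\E\max_{I}\sum_{i\in I}(Y_i-t)=\sum_i\E(Y_i-t)^+,
\]
where $I$ ranges over all subsets of machines. The next lemma is a variant of estimates in~\cite{IS20}, and is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:top}
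Let $Y\ge0$ have independent coordinates, and let $t>0$.
\begin{enumerate}
\item[(a)] $\E\,\Top_\ell(Y)\le\ell t+H_Y(t)$.
\item[(b)] If $t\ge2\,\E\,\Top_\ell(Y)/\ell$, then $H_Y(t)\le\ell t$.
\end{enumerate}
\end{lemma}

A \emph{discount sequence} $t=(t_0,\dots,t_G)$ consists of integer powers of two with $t_0\in[2\Gamma/m,4\Gamma)$ and $t_{a+1}\in\{t_a,t_a/2\}$. There are $O(m\log 2m)$ such sequences. The \emph{budgets} of $t$ are $B_a=2^at_a$, so $B_{a+1}\in\{B_a,2B_a\}$. An assignment with loads $W$ \emph{meets} $t$ if $H_W(t_a)\le B_a$ for all $a$.

In the spirit of~\cite{GMP}, a \emph{$(\gamma,\sigma)$-approximation} for load balancing with discounts is an algorithm that, given $t$, does one of the following:
\begin{itemize}
\item It outputs an assignment with $H_Y(\gamma t_a)\le\sigma B_a$ for all $a$.
\item It correctly reports that no assignment meets $t$.
\end{itemize}

\begin{lemma}\label{lem:disc}
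On ordered machines, load balancing with discounts has a deterministic polynomial-time $(2544,23)$-approximation.
\end{lemma}

We prove this lemma in Section~\ref{sec:disc}. To apply it, we need a suitable sequence. Suppose numbers $b_1,b_2,b_4,\dots,b_{2^G}$ satisfy $b_1\in[\Gamma/m,\Gamma]$ and $b_\ell\le b_{2\ell}\le2b_\ell$. Let $t_a$ be the least power of two that is at least $2b_{2^a}/2^a$. Then $t$ is a discount sequence and $B_a<4b_{2^a}$. We call $t$ the \emph{rounding} of $b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a discount sequence $t$, let $\varphi$ be the upper concave envelope of the points $(0,0)$, $(m,B_G)$, and $(2^a,B_a)$ for $0\le a\le G$. Define $u(t)\in\mathbb{R}^m$ by $u(t)_k=\varphi(k)-\varphi(k-1)$. This vector is nonnegative and nonincreasing, and $\Top_k(u(t))=\varphi(k)$.

The algorithm runs Lemma~\ref{lem:disc} on every discount sequence. Among the sequences that produce an assignment, it picks one minimizing $f(u(t))$ and returns that assignment. Let $t$ be the chosen sequence and $Y$ the resulting loads. By Lemma~\ref{lem:top}(a),
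\[
\E\,\Top_{2^a}(Y)\le(2544+23)B_a\le2567\cdot\Top_{2^a}(u(t)).
\]
Theorem~\ref{thm:maj}, applied with the constant vector $u(t)$, gives $\E f(Y)\le56\cdot2567\cdot f(u(t))$.

It remains to exhibit a sequence $t^*$ that is met by some assignment and has $f(u(t^*))\le4\,\opt_f$. Let $W$ be the loads of an optimal assignment, and let $b_k=\E\,\Top_k(W)$ with $b_0=0$. The sequence $(b_k)$ is concave and nondecreasing. The total expected load is at least $\Gamma$, so $b_1\ge\Gamma/m$. Placing each job where its expected size is smallest costs at most $\Gamma f(e_1)$, where $e_1$ is a unit coordinate vector. Since $\opt_f\ge b_1f(e_1)$, we also have $b_1\le\Gamma$.

Let $t^*$ be the rounding of $b$. By Lemma~\ref{lem:top}(b), the optimal assignment meets $t^*$. The concave sequence $4b_k$ lies above all the points defining the envelope for $t^*$. Hence $\Top_k(u(t^*))\le4b_k=4\,\Top_k(\E W^\downarrow)$ for all $k$, where $W^\downarrow$ is $W$ sorted in nonincreasing order. Majorization and Jensen's inequality give
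\[
f(u(t^*))\le4f(\E W^\downarrow)\le4\,\E f(W)=4\,\opt_f.\qedhere
\]
\end{proof}

\section{Load Balancing with Discounts}\label{sec:disc}

In this section, we prove Lemma~\ref{lem:disc} for a fixed discount sequence $t$. We use the following two tools.

\paragraph{Effective Sizes.}
For a random variable $U\in[0,1]$ and $L\ge1$, the \emph{effective size} of $U$ at level $L$ is
\[
\beta_L(U)=\frac1L\log\E\,2^{LU}\in[0,1].
\]
Bounds of the following kind go back to~\cite{Hui,KRT,GKNS}. Appendix~\ref{sec:app} proves the form that we need.

\begin{lemma}\label{lem:eff}
Let $U_1,\dots,U_q\in[0,1]$ be independent, with $S=\sum_jU_j$ and $\beta=\sum_j\beta_L(U_j)$.
\begin{enumerate}
\item[(a)] $\E(S-\beta-x)^+\le2^{-Lx}$ for every $x\ge0$.
\item[(b)] $\beta\le4+10\cdot8^L\cdot\E(S-1)^+$.
\end{enumerate}
\end{lemma}

\paragraph{Column-Sparse Rounding.}
Suppose each job $j$ must choose one option $o$, and choosing it adds $A_{k,(j,o)}\ge0$ to row $k$. In a \emph{fractional choice}, each job has a probability distribution over its options. Let $D$ be an upper bound on the column sums $\sum_kA_{k,(j,o)}$.

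\begin{theorem}\label{thm:round}
Suppose a fractional choice is given.
\begin{enumerate}
\item[(a)] (Karp {\em et al.}~\cite{Karp}; see also \cite[Section 1]{HS}.) In deterministic polynomial time, one can find an integral choice in which each row exceeds its fractional value by at most $D$.
\item[(b)] (Harris and Srinivasan~\cite{HS}.) Suppose all entries are at most $1$, all fractional row values are $O(1)$, and $D\ge16$. In expected polynomial time, one can find an integral choice in which every row is $O(\log D/\log\log D)$.
\end{enumerate}
\end{theorem}

Only part (a) is needed in this section.

\subsection{Load Balancing with Discounts: Reduction to Vector Packing}

We replace the machines by \emph{virtual} machines. For $g=0,\dots,G$, \emph{group} $g$ consists of $2^g$ copies of machine $2^g$. The size of job $j$ in this group is $Z_{gj}=X_{2^g,j}$.

\begin{lemma}\label{lem:virtual}
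If an assignment to the real machines meets $t$, then so does an assignment to the virtual machines. Conversely, an assignment to the virtual machines with loads $Y'$ can be converted into a real one with loads $Y$ such that $H_Y(3x)\le H_{Y'}(x)$ for all $x\ge0$.
\end{lemma}
\begin{proof}
For the first claim, move the jobs of each real machine $i\in[2^g,2^{g+1})$ to a separate virtual machine of group $g$. No size increases.

For the second, put group $0$ on machine $1$. For $g\ge1$, put the virtual machines of group $g$ on the real machines $2^{g-1},\dots,2^g-1$, two on each. Again no size increases, and each real machine receives at most three virtual ones. Now use $(y_1+y_2+y_3-3x)^+\le\sum_k(y_k-x)^+$.
\end{proof}

Next, we assign the discounts. The \emph{levels} of group $g$ are
\[
\Lambda_g=\{L\in\{1,2,4,8,\dots\}:4L\le g\},\qquad d_g=|\Lambda_g|.
\]
If $d_g\ge1$, then $g\ge2^{d_g+1}$. At level $L\in\Lambda_g$, the machines of group $g$ receive the discount
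\[
r_{gL}=t_{g-4L}.
\]
The \emph{vector} $v_{gj}$ of job $j$ in group $g$ has one coordinate for each level, given by
\[
v_{gj}(L)=\beta_L\big(\min\{Z_{gj}/r_{gL},1\}\big).
\]
To keep the numbers rational, we actually use a nonnegative value that is below this one by at most $1/n$. This changes a sum over any set of jobs by at most $1$.

The vectors do not account for the part of a job above the discount, or for groups with few machines. For these we define the \emph{charges}
\[
c_a(g,j)=\begin{cases}\E Z_{gj}&\text{if }g<a+4,\\ \E(Z_{gj}-t_a)^+&\text{if }g\ge a+4,\end{cases}
\qquad a=0,\dots,G.
\]
Note that $c_a(g,j)$ is nondecreasing in $a$ and at most $\E Z_{gj}$.

For an assignment to the virtual machines, let $g(j)$ denote the group of job $j$. We first show that small vector loads and small charges are sufficient.

\begin{lemma}\label{lem:suff}
Consider an assignment to the virtual machines, with loads $Y$. Suppose the vectors on each machine sum to at most $\rho$ in every level, and $\sum_jc_a(g(j),j)\le\sigma B_a$ for all $a$. Then $H_Y((\rho+17)t_a)\le(\sigma+1)B_a$ for all $a$.
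\end{lemma}
\begin{proof}
Fix $a$, and consider a machine $i$ in group $g$. Sums over $j$ below range over its jobs. If $g<a+4$, the machine contributes at most $\E Y_i=\sum_jc_a(g,j)$.

Otherwise, let $L$ be the largest power of two with $4L\le g-a$. Then $L\in\Lambda_g$, $8L>g-a$, and $r_{gL}\le t_a$. Let $U_j=\min\{Z_{gj}/t_a,1\}$. Since $U_j\le\min\{Z_{gj}/r_{gL},1\}$, we have $\sum_j\beta_L(U_j)\le\rho+1$. Also,
\[
Y_i=t_a\sum_jU_j+\sum_j(Z_{gj}-t_a)^+.
\]
Lemma~\ref{lem:eff}(a) with $x=16$ now gives
\[
\E\big(Y_i-(\rho+17)t_a\big)^+\le t_a2^{-16L}+\sum_jc_a(g,j)\le t_a4^{-(g-a)}+\sum_jc_a(g,j).
\]
Over all machines, the charges add up to at most $\sigma B_a$. The remaining terms add up to at most $\sum_{g\ge a+4}2^gt_a4^{-(g-a)}\le B_a$.
\end{proof}

The next lemma is an approximate converse, and provides our benchmark.

\begin{lemma}\label{lem:nec}
Every assignment to the virtual machines that meets $t$ has the following properties.
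\begin{enumerate}
\item[(a)] $\E Z_{g(j),j}\le2t_0$ for every job $j$.
\item[(b)] $\sum_jc_a(g(j),j)\le17B_a$ for every $a$.
\item[(c)] The jobs in group $g$ can be partitioned into at most $51\cdot2^g$ bundles, such that the vectors in each bundle sum to at most $5$ in every level.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the load vector. Part (a) holds because $\E W_i\le t_0+H_W(t_0)\le2t_0$ for every machine $i$.

For (b), there are fewer than $2^{a+4}$ machines in the groups $g<a+4$. The charges on such a machine sum to $\E W_i\le t_a+\E(W_i-t_a)^+$. On any other machine, they sum to at most $\E(W_i-t_a)^+$, because $\sum_j(Z_{gj}-t_a)^+\le(W_i-t_a)^+$. The total is at most $16B_a+H_W(t_a)\le17B_a$.

For (c), fix $g$. For a machine $i$ in this group, let $h_i(L)$ be the sum of its vectors in level $L$. By Lemma~\ref{lem:eff}(b),
\begin{equation}\label{eq:load}
h_i(L)\le4+10\cdot8^L\cdot\E(W_i-r_{gL})^+/r_{gL}.
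\end{equation}
Since the assignment meets $t$, we have $H_W(r_{gL})/r_{gL}\le2^{g-4L}$. So the \emph{overloads} $\omega_i=\sum_{L\in\Lambda_g}(h_i(L)-4)^+$ satisfy
\[
\sum_{i\text{ in group }g}\omega_i\le\sum_{L\in\Lambda_g}10\cdot8^L\cdot2^{g-4L}=10\cdot2^g\sum_{L\in\Lambda_g}2^{-L}\le10\cdot2^g.
\]

We now split machine $i$. Call level $L$ \emph{heavy} if $h_i(L)>5$, in which case $h_i(L)\le5(h_i(L)-4)$. Let the \emph{weight} of a job on $i$ be its largest coordinate among the heavy levels, or $0$ if there are none. Each weight is at most $1$, and the weights sum to at most $5\omega_i$. Scan the jobs, closing the current bundle as soon as its weight reaches $1$. This creates at most $1+5\omega_i$ bundles. Each sums to at most $2$ in every heavy level and at most $5$ in every other level. Over the group, the number of bundles is at most $2^g+50\cdot2^g$.
\end{proof}

\subsection{Load Balancing with Discounts: Fractional Algorithm}

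Fix a group $g$ and write $d=d_g$. Job $j$ is \emph{small} in $g$ if every coordinate of $v_{gj}$ is at most $1/d$, and is \emph{large} otherwise. If $d=0$, all jobs are small and the group has no types or configurations.

Suppose $d\ge1$. A \emph{type} is a vector in $\{0,1/d^2,2/d^2,\dots,1\}^{\Lambda_g}$. The type of a large job is its vector with each coordinate rounded up to a multiple of $1/d^2$. A \emph{configuration} is a multiset of at most $5d^2$ types whose sum is at most $10$ in every level. Let $n_\theta(C)$ be the multiplicity of type $\theta$ in configuration $C$.

Since $g\ge2^{d+1}>d(d+1)$, the number of types in group $g$ is
\begin{equation}\label{eq:types}
(d^2+1)^d\le2^{d(d+1)}<2^g.
\end{equation}
The number of configurations is $2^{O(d^4)}$, which is $O(2^g)$ because $d\le\log g$. Over all groups, there are therefore $O(m)$ configurations.

Our LP has a variable $z_{gj}\ge0$ for each pair with $\E Z_{gj}\le2t_0$, indicating that job $j$ goes to group $g$. It also has a variable $x_{gC}\ge0$ for each configuration $C$ of group $g$, counting the bundles that use $C$. The constraints are:
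\begin{align}
\forall j:&\quad\sum_gz_{gj}=1,\label{lp:assign}\\
\forall g,\theta:&\quad\sum_{j\text{ large in }g,\text{ of type }\theta}z_{gj}\le\sum_Cn_\theta(C)\,x_{gC},\label{lp:type}\\
\forall g:&\quad\sum_Cx_{gC}\le51\cdot2^g,\label{lp:count}\\
\forall g,\ L\in\Lambda_g:&\quad\sum_{j\text{ small in }g}v_{gj}(L)\,z_{gj}\le255\cdot2^g,\label{lp:small}\\
\forall a:&\quad\sum_{g,j}\frac{c_a(g,j)}{B_a}\,z_{gj}\le17.\label{lp:charge}
\end{align}
This LP has polynomial size.

\begin{lemma}\label{lem:feas}
If some assignment to the real machines meets $t$, then the LP is feasible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:virtual}, some assignment to the virtual machines meets $t$. Let $z$ be the indicator of its groups. By parts (a) and (b) of Lemma~\ref{lem:nec}, it uses only available variables and satisfies \eqref{lp:assign} and~\eqref{lp:charge}. Part (c) gives \eqref{lp:small}.

Consider a bundle from part (c), in a group with $d\ge1$ levels. All coordinates of its vectors add up to at most $5d$, and each large job contributes more than $1/d$. So it contains at most $5d^2$ large jobs. Rounding them to their types adds at most $5$ in each level, so these types form a configuration. Letting $x_{gC}$ count the bundles with configuration $C$ satisfies \eqref{lp:type} and~\eqref{lp:count}.
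\end{proof}

\subsection{Load Balancing with Discounts: Rounding Algorithm}

We round in two stages. The first chooses a group for each job, and the second chooses a machine within the group.

\begin{lemma}\label{lem:rounding}
Given a feasible solution $(x,z)$ of the LP, we can find in polynomial time an assignment to the virtual machines that satisfies the hypotheses of Lemma~\ref{lem:suff} with $\rho=831$ and $\sigma=22$.
\end{lemma}
\begin{proof}
Fix $z$. For each group $g$, replace $x_g$ by a vertex of the polytope defined by \eqref{lp:type}, \eqref{lp:count}, and nonnegativity. By \eqref{eq:types}, this vertex has at most $2^g$ nonzero coordinates. We keep $x$ fixed from now on.

\emph{Choosing groups.} Let $\mathcal A$ consist of $G$ and the indices $a<G$ with $B_{a+1}>B_a$. The budgets indexed by $\mathcal A$ are distinct members of $\{t_0,2t_0,4t_0,\dots\}$. Apply Theorem~\ref{thm:round}(a) to $z$. The rows are the left-hand sides of \eqref{lp:type}, of \eqref{lp:small}, and of \eqref{lp:charge} for $a\in\mathcal A$.

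Consider the column of $z_{gj}$. If $j$ is large in $g$, it has a single entry $1$ in the rows \eqref{lp:type}. If $j$ is small, its entries in the rows \eqref{lp:small} sum to at most $1$. Its entries in the rows \eqref{lp:charge} sum to at most $\sum_{a\in\mathcal A}2t_0/B_a\le4$. So we may take $D=5$, and we obtain groups $g(j)$ that violate each row by at most $5$.

In particular, $\sum_jc_a(g(j),j)\le22B_a$ for $a\in\mathcal A$. For $a\notin\mathcal A$, the next index $a'\in\mathcal A$ has $B_{a'}=B_a$ and $c_{a'}\ge c_a$. So the same bound holds for every $a$.

\emph{Choosing machines.} Fix a group $g$. If $d_g=0$, place its jobs arbitrarily. Otherwise, take $\lceil x_{gC}\rceil$ copies of each configuration $C$. For each type, also take five configurations consisting of that type alone. By \eqref{lp:type} and the first stage, these provide a slot for every large job in the group. By \eqref{eq:types} and \eqref{lp:count}, their number is at most $(51+1+5)2^g$. Give each machine at most $57$ of them. The large jobs then contribute at most $570$ to each level of each machine.

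The small jobs in the group sum to at most $255\cdot2^g+5\le260\cdot2^g$ in each level. Spread each of them uniformly over the $2^g$ machines, and apply Theorem~\ref{thm:round}(a) with one row for each machine and level. The column sums are at most $1$. So the small jobs contribute at most $261$ to each level of each machine.
\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Solve the LP. If it is infeasible, then no assignment meets $t$ by Lemma~\ref{lem:feas}. Otherwise, Lemmas~\ref{lem:rounding} and~\ref{lem:suff} give virtual loads $Y'$ with $H_{Y'}(848t_a)\le23B_a$ for all $a$. Lemma~\ref{lem:virtual} converts them into real loads $Y$ with $H_Y(2544t_a)\le23B_a$.
\end{proof}

\begin{corollary}\label{cor:chains}
Given a partition of unrelated machines into $w$ families, each of them ordered, stochastic minimum-norm load balancing has a deterministic polynomial-time $O(w)$-approximation.
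\end{corollary}
\begin{proof}
Form groups within each family, so that there are at most $w$ groups of each size $2^g$. Lemma~\ref{lem:virtual} applies to each family separately. The number of groups of a given size enters the analysis in two places. In Lemma~\ref{lem:suff}, the term $\sigma+1$ becomes $\sigma+w$. In Lemma~\ref{lem:nec}(b), and hence in \eqref{lp:charge}, the constant $17$ becomes $16w+1$. The rounding is unchanged and gives a $(2544,17w+6)$-approximation for the discounted problem. The reduction in Section~\ref{sec:main} does not use the ordering.
\end{proof}

\section{Universal Load Balancing on Identical Machines}\label{sec:univ}

In this section, we prove Theorem~\ref{thm:univ}. We use only group $G$, which can be identified with $2^G$ of the real machines. Thus $Z_{Gj}=X_j$ and $m<2^{G+1}$. Say that a discount sequence \emph{passes} if
\begin{equation}\label{eq:pass}
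\forall a:\ \sum_jc_a(G,j)\le17B_a,\qquad\qquad\forall L\in\Lambda_G:\ \sum_jv_{Gj}(L)\le13\cdot2^G.
\end{equation}
Each of these inequalities depends on only one entry of the sequence.

Let $b^*_\ell=\opt_{\Top_\ell}$. Different values of $\ell$ may be attained by different assignments. Still, $b^*_1\in[\Gamma/m,\Gamma]$ and $b^*_\ell\le b^*_{2\ell}\le2b^*_\ell$. Let $t^*$ be the rounding of $b^*$.

\begin{lemma}\label{lem:pass}
The sequence $t^*$ passes.
\end{lemma}
\begin{proof}
Fix $a$, and let $W$ be the loads of an optimal assignment for $\Top_{2^a}$. Lemma~\ref{lem:top}(b) gives $H_W(t^*_a)\le B_a$, where $B_a=2^at^*_a$. If $G<a+4$, the charges sum to $\sum_j\E X_j\le mt^*_a+B_a\le17B_a$. Otherwise they sum to at most $H_W(t^*_a)\le B_a$.

Now suppose $a=G-4L$ for some $L\in\Lambda_G$. Inequality \eqref{eq:load} holds for each of the $m$ machines under $W$. Summing it gives
\[
\sum_jv_{Gj}(L)\le4m+10\cdot8^L\cdot2^{G-4L}\le8\cdot2^G+5\cdot2^G.\qedhere
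\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Enumerate the discount sequences, and let $t$ be the coordinatewise minimum of those that pass. This is again a discount sequence. It passes, since each inequality in \eqref{eq:pass} involves a single entry. By Lemma~\ref{lem:pass}, $t\le t^*$, so the budgets of $t$ satisfy $B_a<4b^*_{2^a}$.

Spread each job uniformly over the $2^G$ machines, and take one row for each machine and level. Every row has fractional value at most $13$. The entries are at most $1$, and the column sums are at most $d_G=O(\log\log m)$. Theorem~\ref{thm:round}(b) gives an assignment whose vector loads are at most $\rho=O(\alpha(m))$. By Lemmas~\ref{lem:suff} and~\ref{lem:top}(a), its loads $Y$ satisfy
\[
\E\,\Top_{2^a}(Y)\le(\rho+35)B_a\le4(\rho+35)\,b^*_{2^a}\qquad\text{for all }a.
\]
For any monotone symmetric norm $f$, the loads $W$ of an optimal assignment for $f$ have $\E\,\Top_{2^a}(W)\ge b^*_{2^a}$. Theorem~\ref{thm:maj} now gives $\E f(Y)\le224(\rho+35)\,\opt_f$.
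\end{proof}

\section{Lower Bound for Universal Load Balancing}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. The idea is to list many subsets of jobs and let each subset be large at its own scale of probability. A separate $\Top_\ell$ norm detects each scale. Any one subset can be spread evenly over the machines, but no assignment spreads all of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer $K\ge2$. Let $T_1,\dots,T_d$ be all the $K$-element subsets of $\{1,\dots,K^2\}$, so that $d\le K^{2K}$. For $a=1,\dots,d$, define
\[
Q=2dK^d,\qquad p_a=Q^{-(K+1)^{a-1}},\qquad N=p_d^{-K},\qquad\ell_a=Np_a^K.
\]
Each $\ell_a$ is an integer between $1$ and $N$. For $a<d$, we have $Np_{a+1}=\ell_ap_a\le\ell_a/Q$.

There are $m=KdN$ machines. There are $K^2$ \emph{kinds} of jobs, with $dN$ jobs of each kind. A job of kind $\kappa$ has size $K^a$ with probability $p_a$ for each $a$ such that $\kappa\in T_a$. With the remaining probability, it has size $0$.

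We first show that $\opt_{\Top_{\ell_a}}\le3\ell_aK^a$ for each $a$. Partition the kinds into $K$ sets of size $K$, each containing exactly one element of $T_a$. Devote $dN$ machines to each set, and give each of these machines one job of every kind in its set. On any machine, the jobs whose realized size is at most $K^a$ contribute at most $K^a+(K-1)K^{a-1}\le2K^a$. If $a=d$, there are no other jobs. If $a<d$, the expected total size of all other jobs is
\[
\sum_{b>a}KdN\,p_bK^b\le Kd\cdot\frac{\ell_a}{Q}\cdot2K^d=K\ell_a\le\ell_aK^a.
\]
The claim follows.

Now consider an arbitrary assignment. On each machine, form as many disjoint \emph{blocks} of $K$ jobs as possible. There are $Km$ jobs, and at most $(K-1)m$ are left over. So there are at least $m/K=dN$ blocks. The kinds appearing in any block are contained in some $T_a$. Hence one index $a$ works for at least $N$ blocks.

Divide $N$ of these blocks into $\ell_a$ batches of $p_a^{-K}$ blocks each. Call a block \emph{full} if all its jobs have size $K^a$. The blocks are full independently, each with probability $p_a^K$. So each batch contains a full block with probability at least $1-1/e>1/2$. Choose one full block from every batch that has one. The chosen blocks are disjoint and lie on at most $\ell_a$ machines. Therefore
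\[
\E\,\Top_{\ell_a}(Y)\ge\frac{\ell_a}{2}\cdot K^{a+1}\ge\frac K6\cdot\opt_{\Top_{\ell_a}}.
\]

Finally, $m\le Q^{(K+1)^d}$. This gives $\log\log m=O(d\log K)$ and $\log\log\log m=O(K\log K)$. Hence $K=\Omega(\alpha(m))$.
\end{proof}

\section{Future Directions}

We gave the first constant approximation for stochastic minimum-norm load balancing on identical and related machines, and we determined the cost of not knowing the norm on identical machines. Our constant is large. Approximation schemes are known on identical machines for deterministic and for Poisson jobs~\cite{IS21}. However, Theorem~\ref{thm:maj} already loses a constant factor, so reaching $1+\epsilon$ would need a different reduction. \emph{Is there a PTAS on identical machines for arbitrary norms and distributions?}

A second direction concerns the gap between Theorems~\ref{thm:main} and~\ref{thm:lower}. Our algorithm computes $O(m\log m)$ assignments without looking at the norm, and every monotone symmetric norm is approximated within a constant by one of them. One assignment is not enough. \emph{How short can such a list be?}

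\appendix
\section{Discounted Loads and Effective Sizes}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Part (a) holds because $\Top_\ell(y)\le\ell t+\sum_i(y_i-t)^+$ for every $y\ge0$.

For (b), let $b=\E\,\Top_\ell(Y)$. Let $M$ be the number of coordinates exceeding $t$, and let $M_i$ be the number of these other than $i$. By Markov's inequality,
\[
\Pr[M_i\ge\ell]\le\Pr[M\ge\ell]\le b/(\ell t)\le1/2.
\]
We also have
\[
\Top_\ell(Y)\ge\sum_iY_i\cdot\mathbf 1[Y_i>t]\cdot\mathbf 1[M_i<\ell],
\]
since the sum has at most $\ell$ nonzero terms if $M\le\ell$, and none otherwise. The variables $Y_i$ and $M_i$ are independent. Taking expectations gives $b\ge H_Y(t)/2$, so $H_Y(t)\le2b\le\ell t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
By independence, $\E\,2^{LS}=2^{L\beta}$. Part (a) follows because $y^+\le2^{Ly}$ for all real $y$ when $L\ge1$.

For (b), let $p=\Pr[S\ge2]$. We claim that every subfamily of the $U_j$ has sum at least $3k$ with probability at most $p^k$, for every integer $k\ge0$. The case $k=0$ is trivial. For $k\ge1$, reveal the variables in order until their sum first reaches $2$. This happens with probability at most $p$, and the sum at that moment is less than $3$. The unrevealed variables, which are independent of the revealed ones, must then sum to at least $3(k-1)$. The claim follows by induction.

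If $p\le8^{-L}/2$, the claim gives
\[
\E\,2^{LS}\le\sum_{k\ge0}2^{3L(k+1)}p^k\le2\cdot8^L\le2^{4L},
\]
and so $\beta\le4$. Therefore, any family with $\beta>4$ satisfies $\E(S-1)^+\ge p>8^{-L}/2$.

In general, greedily form disjoint subfamilies with total effective size in $(4,5]$, until the remainder has total at most $4$. This produces at least $(\beta-4)/5$ subfamilies. If their sums are $S_1,S_2,\dots$, then $(S-1)^+\ge\sum_k(S_k-1)^+$. Hence $\E(S-1)^+\ge(\beta-4)\,8^{-L}/10$, which is (b).
\end{proof}

\end{document}
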